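# A short proof that separation can fail on both sides at every projective level above the second

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei and Lyubetsky proved that for each $n\ge3$ there is a generic extension of $L$ in which separation fails for both $\mathbf\Sigma^1_n$ and $\mathbf\Pi^1_n$, with lightface counterexamples. We give a short proof from $\diamondsuit$, almost disjoint coding and Shoenfield absoluteness. It yields a single cardinal-preserving extension that works for all $n\ge3$.

## 1. Introduction

Say that $B_0,B_1$ *separate* $X_0,X_1$ if $X_0\subseteq B_0$, $X_1\subseteq B_1$ and $B_0\cap B_1=\emptyset$.

**Theorem.** *There is a cardinal-preserving generic extension of $L$, by a forcing of size $\aleph_1$, in which the following hold for every $n\ge3$.*

1. *There are two disjoint lightface $\Pi^1_n$ subsets of $2^\omega$ that are not separated by any pair of boldface $\mathbf\Sigma^1_n$ sets.*
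2. *There are two disjoint lightface $\Sigma^1_n$ subsets of $2^\omega$ that are not separated by any pair of boldface $\mathbf\Pi^1_n$ sets.*

*Hence separation fails for each of $\Sigma^1_n$, $\Pi^1_n$, $\mathbf\Sigma^1_n$ and $\mathbf\Pi^1_n$.*

### Previous results

Separation holds in ZFC for $\mathbf\Sigma^1_1$ and $\mathbf\Pi^1_2$, by theorems of Luzin and Novikov. Mathias [12] asked whether it can fail on both sides at level 3. Harrington sketched a positive answer in unpublished notes [3], and suggested modifications for a given $n>3$ and for all $n$ at once.

Kanovei and Lyubetsky [10] gave the first full proof of (1) and (2) for an arbitrary fixed $n$, in a model depending on $n$. Their last section announces the simultaneous failure at all levels without proof. In [11] they obtain another model for the failure of $\Pi$-separation at a fixed level, using generalized iterations of Jensen's forcing. Hoffelner [5] obtained the two-sided failure at level 3 together with a fragment of Martin's axiom. In the opposite direction, he recently forced $\mathbf\Sigma^1_n$-separation for all $n\ge3$ [6].

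### What is new

The proof in [10] develops a refinement theory for products of perfect-tree forcings. It uses this theory to build a forcing whose construction is itself generic up to a level depending on $n$. It then obtains the necessary absoluteness from an auxiliary forcing relation, for which it proves definability, approximation and two invariance theorems.

We need none of this. We attach to each labelled tree $I$ a forcing whose extension contains a copy of $I$, defined by fixed $\Pi^1_2$ formulas (Sections 2 and 3). This construction does not mention $n$. Absoluteness at level $n$ follows from Shoenfield's theorem by a short induction using isomorphisms of trees (Section 4). Different levels occupy different parts of one tree, so the simultaneous statement takes no extra work. I know of no earlier published proof of that statement.

Several ideas are borrowed. Using $\diamondsuit$ to exclude unintended generic objects goes back to Jensen [8], and a version for trees of generics is in [2]. Almost disjoint coding is due to Jensen and Solovay [9]. The trees of Section 4 are variants of the back-and-forth trees of computable structure theory [4], and Lemma 6 adapts Keisler's sandwich argument [1, §5.2]. A recursion like that for our formulas $\theta_n$ appears in [6]. The final comparison of three configurations follows the pattern of [3, 10].

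### Standard facts

Reals are subsets of $\omega$, identified with elements of $2^\omega$, and finite tuples of reals are coded recursively by reals. Limit ordinals are nonzero, and $|u|$ is the length of a sequence $u$.

In $L$, call a function *effective* if it is $\Sigma_1$-definable over $L_{\omega_1}$ without parameters. The enumeration $F:\omega_1\to L_{\omega_1}$ in the order $<_L$ is effective. Besides basic forcing theory and almost disjoint coding, we use three facts.

**(A)** $\Sigma^1_3$ statements with real parameters are upward absolute between transitive models of ZFC with the same ordinals (Shoenfield; [7, Theorem 25.20]).

**(B)** A parameter-free $\Pi_1$ formula about reals, interpreted in the set $HC$ of hereditarily countable sets, is provably equivalent to a lightface $\Pi^1_2$ formula [7, Lemma 25.25].

**(C)** In $L$ there is an effective sequence of sets $S_\delta\subseteq L_\delta$, $\delta<\omega_1$, such that for every $S\subseteq L_{\omega_1}$ there is a limit $\delta<\omega_1$ with
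$$(L_\delta,\in,S_\delta)\prec(L_{\omega_1},\in,S).$$

Fact (C) is a form of $\diamondsuit$. Jensen's canonical $\diamondsuit$-sequence $\langle R_\delta\rangle$ [7, Theorem 13.21] is effective: at each countable limit stage it takes the $<_L$-least counterexample to guessing, and one always exists by diagonalizing along a cofinal $\omega$-sequence. Put $S_\delta=F[R_\delta]\cap L_\delta$. Given $S$, guess $F^{-1}[S]$ at a point of the club of $\delta$ such that $F[\delta]=L_\delta$ and $(L_\delta,\in,S\cap L_\delta)\prec(L_{\omega_1},\in,S)$.

## 2. A tree of subsets of $\omega_1$

Work in $L$.

### Safe sequences

For each limit $\delta<\omega_1$ we define a function $d_\delta:\delta\to\omega$. Suppose that $S_\delta$ is a nonempty set of pairs $(q,w)$, and order it by reverse inclusion in both coordinates. Let $g_\delta$ be the $<_L$-least filter on $S_\delta$ meeting the countably many dense sets definable with parameters over $(L_\delta,\in,S_\delta)$. Put
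$$d_\delta=\bigcup\{w:(q,w)\in g_\delta\}$$
if this is a function from $\delta$ to $\omega$. In all other cases let $d_\delta$ be constantly $0$. The map $\delta\mapsto d_\delta$ is effective.

A sequence of natural numbers of length at most $\omega_1$ is **safe** if it extends no $d_\delta$. In particular, $d_\delta$ itself is not safe.

### Trees

Let $\Omega=(\omega\times\omega_2)^{<\omega}$. A *tree* is a nonempty subset of $\Omega$ closed under initial segments. A non-root vertex $t=s^\frown\langle(i,\xi)\rangle$ has *parent* $t^-=s$ and *label* $\ell(t)=i$. Isomorphisms of trees must preserve parents and labels. Throughout the paper, all trees and isomorphisms belong to $L$.

For $i<\omega$ and binary sequences $u,v$ of the same nonzero length, define
$$e(i,u,v)(\xi)=4i+2u(\xi)+v(\xi).$$
The sequence $e(i,u,v)$ determines $i$, $u$ and $v$, and it reduces to $v$ modulo $2$.

### The forcing $P_I$

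Let $I$ be a tree. A condition in $P_I$ is a function $p:D_p\times\operatorname{ht}(p)\to2$ such that:

- $D_p\subseteq I$ is a countable tree, and $\operatorname{ht}(p)$ is a countable limit ordinal;
- writing $p_s=p(s,\cdot)$, the sequence $e^p_t=e(\ell(t),p_{t^-},p_t)$ is safe for every non-root $t\in D_p$.

The order is reverse inclusion. For a tree $J$, let $p|J\in P_J$ be the restriction of $p$ to $(D_p\cap J)\times\operatorname{ht}(p)$.

**Lemma 1.** *Let $p\in P_\Omega$, $q\in P_J$ and $q\le p|J$. Let $D\supseteq D_p\cup D_q$ be a countable tree, and let $\gamma>\operatorname{ht}(q)$ be a countable limit ordinal. Then $p$ and $q$ have a common extension $r$ with domain $D\times\gamma$. The bits $r_s(\operatorname{ht}(q))$, $s\in D$, can be prescribed arbitrarily.*

*Proof.* For $s\in D$ let $u_s$ be $q_s$ if $s\in D_q$, $p_s$ if $s\in D_p\setminus D_q$, and empty otherwise. Extend $u_s$ to $r_s\in2^\gamma$, with the prescribed bit, so that on the first $\omega$ new places it differs from each of the countably many sequences $d_\delta\bmod2$ with $|u_s|<\delta\le\gamma$. Then $r\supseteq p\cup q$.

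Let $t\in D$ be a non-root vertex and $\delta\le\gamma$ a limit. If $\delta>|u_t|$, then $e^r_t|\delta\ne d_\delta$, because they differ modulo $2$. If $\delta\le|u_t|$, then $e^r_t|\delta$ is an initial segment of $e^q_t$ or $e^p_t$, so again it is not $d_\delta$. Thus $r$ is a condition. ∎

The case $q=p$ shows that we can enlarge the domain of any condition and prescribe its next bits. So $P_I$ adds pairwise distinct functions $b_s:\omega_1^L\to2$ for $s\in I$, and all the sequences
$$e_t=e(\ell(t),b_{t^-},b_t)\qquad(t\in I\text{ non-root})$$
are safe.

**Lemma 2.** *$P_I$ adds no new $\omega$-sequences of elements of $L$.*

*Proof.* Let $p\in P_I$ and let $O_k$, $k<\omega$, be dense open sets. Take a countable $N\prec H_\kappa$, for a large regular $\kappa$, containing $I$, $P_I$, $p$ and all $O_k$. Put $\delta=N\cap\omega_1$, and enumerate $\delta=\{\xi_k:k<\omega\}$ and $I\cap N=\{s_k:k<\omega\}$.

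By Lemma 1 and elementarity, choose $p\ge p^0\ge p^1\ge\cdots$, each in $N$, such that $p^k\in O_k$, $\operatorname{ht}(p^k)>\xi_k$, $s_k\in D_{p^k}$, and $p^k_{s_k}$ disagrees somewhere with $d_\delta\bmod2$. The last requirement is met by prescribing one bit, so it does not matter that $d_\delta\notin N$.

The union $r$ of the $p^k$ has domain $(I\cap N)\times\delta$. Each $e^r_t$ has safe proper initial segments and differs from $d_\delta$. So $r$ is a condition below $p$ that lies in every $O_k$. ∎

**Lemma 3.** *If $|I|\le\aleph_1$, then $P_I$ forces that the $e_t$ are the only safe sequences of length $\omega_1$.*

*Proof.* Replacing $I$ by an isomorphic tree, assume $I\subseteq(\omega\times\omega_1)^{<\omega}$. Then $P_I\subseteq L_{\omega_1}$. Suppose $p$ forces that $\dot f:\omega_1\to\omega$ differs from every $e_t$. We find $r\le p$ forcing that $\dot f$ is not safe. Let
$$S=\{(q,w):q\le p,\ w\in\omega^{<\omega_1},\ q\Vdash w\subseteq\dot f\},$$
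ordered by reverse inclusion in both coordinates. For $\xi<\omega_1$ and non-root $t\in I$, the following sets are dense in $S$:
$$\{(q,w)\in S:\operatorname{ht}(q)>\xi\text{ and }|w|>\xi\},$$
$$\{(q,w)\in S:t\in D_q\text{ and }w\text{ disagrees somewhere with }e^q_t\}.$$
Indeed, we can decide any proper initial segment of $\dot f$ by Lemma 2, and enlarge the domain of $q$ by Lemma 1. For the second set, first decide a place where $\dot f$ and $e_t$ differ.

Take $\delta$ as in (C). For $\xi,t\in L_\delta$, the traces of these sets on $L_\delta$ are dense in $S_\delta$ and definable over $(L_\delta,\in,S_\delta)$. So $g_\delta$ meets them.

The sets of the first kind ensure that $d_\delta$ is the union of the second coordinates of $g_\delta$. They also ensure that the union $r$ of the first coordinates has domain $D\times\delta$ for a tree $D\subseteq I\cap L_\delta$. The sets of the second kind ensure that $e^r_t\ne d_\delta$ for all non-root $t\in D$. Every proper initial segment of $e^r_t$ is safe, since it is an initial segment of $e^q_t$ for some $(q,w)\in g_\delta$.

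Thus $r$ is a condition. It extends $q$ whenever $(q,w)\in g_\delta$, so $r\le p$ and $r\Vdash d_\delta\subseteq\dot f$. ∎

## 3. Coding the tree by reals

### The formulas $E_i$

Fix in $L$ an effective family $\langle a_{\alpha,k}:\alpha<\omega_1,\ k<\omega\rangle$ of pairwise almost disjoint infinite subsets of $\omega$.

Work for the moment in any model with $\omega_1=\omega_1^L$. Let $x$ be a real and $\alpha<\omega_1$. If the real
$$\{k:x\cap a_{\alpha,k}\text{ is finite}\}$$
codes a wellordering of a subset of $\omega$, of type $\beta$, put $x^{(\alpha)}=F(\beta)$. Otherwise put $x^{(\alpha)}=\emptyset$. Say that $x$ **codes** $u:\omega_1\to2$ if $x^{(\alpha)}=u|\alpha$ for all $\alpha<\omega_1$. Note that all proper initial segments of a coded function lie in $L$.

For $i<\omega$, let $E_i(x,y)$ say:

> $x$ and $y$ code functions $u$ and $v$ such that $e(i,u,v)$ is safe.

Equivalently, for all $\alpha\le\beta<\omega_1$ we have
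$$x^{(\alpha)},y^{(\alpha)}\in2^\alpha,\qquad x^{(\alpha)}\subseteq x^{(\beta)},\qquad y^{(\alpha)}\subseteq y^{(\beta)},$$
and $e(i,x^{(\alpha)},y^{(\alpha)})\ne d_\alpha$ if $\alpha$ is a limit.

Being a wellordering is $\Delta_1$ over $HC$, and effective functions are $\Sigma_1$ over $HC$. So $(x,\alpha)\mapsto x^{(\alpha)}$ and $\delta\mapsto d_\delta$ are $\Sigma_1$ functions, defined at all relevant arguments. Quantifying universally over their values shows that $E_i$ is $\Pi_1$ over $HC$. By (B), **$E_i$ is given by a lightface $\Pi^1_2$ formula**, the same in all models with $\omega_1=\omega_1^L$.

### The forcing $Q_I$

For $Z\subseteq\omega_1\times\omega$, the almost disjoint coding forcing $A(Z)$ of [9] consists of pairs $(h,K)$ of finite sets $h\subseteq\omega$ and $K\subseteq Z$. We have $(h',K')\le(h,K)$ if $h'\supseteq h$, $K'\supseteq K$, and $h'\setminus h$ misses $a_{\alpha,k}$ for all $(\alpha,k)\in K$. This forcing is $\sigma$-centred. Its generic real has finite intersection with $a_{\alpha,k}$ exactly when $(\alpha,k)\in Z$.

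For $u\in2^{\le\omega_1}$ with all proper initial segments in $L$, let
$$Z(u)=\{(\alpha,k):\alpha<|u|\text{ and }k\text{ is in the }{<_L}\text{-least real coding the ordinal }F^{-1}(u|\alpha)\}.$$
If $|u|=\omega_1$, the generic real of $A(Z(u))$ codes $u$.

We follow $P_I$ by the finite-support product $A_I=\prod_{s\in I}A(Z(b_s))$, which adds a code $x_s$ for each $b_s$. As a finite-support product of $\sigma$-centred forcings, $A_I$ is Knaster, and in particular ccc.

The iteration $P_I*\dot A_I$ has the following dense part $Q_I\in L$. A condition is a pair $(p,c)$, where $p\in P_I$ and $c$ is a function on a finite subset of $D_p$ with $c(s)\in A(Z(p_s))$. The order is coordinatewise. We record three properties.

- An isomorphism $I\to J$ induces an isomorphism $Q_I\to Q_J$ by renaming vertices.
- If $J\subseteq I$, then $Q_J$ is a complete suborder of $Q_I$. Indeed, restriction to $J$ preserves order and fixes $Q_J$. If $(q,c')\in Q_J$ extends $(p|J,c|J)$, then Lemma 1 gives $r\le p,q$ in $P_I$, and $(r,\,c'\cup c|(I\setminus J))$ extends both $(p,c)$ and $(q,c')$.
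- If $|I|\le\aleph_1$, then $Q_I$ preserves cardinals. It preserves $\omega_1$ by Lemma 2 and the ccc of $A_I$, and it has size $\aleph_1$ by CH.

Fix a $Q_\Omega$-generic filter $G$ over $L$. **From now on all trees have size at most $\aleph_1$ in $L$.** For each tree $I$, put
$$G_I=G\cap Q_I,\qquad M_I=L[G_I].$$
Then $M_I$ is a $Q_I$-generic extension of $L$ containing $b_s$ and $x_s$ for all $s\in I$, and $J\subseteq I$ implies $M_J\subseteq M_I$. Let $W_I\subseteq M_I$ be the intermediate $P_I$-extension.

**Lemma 4 (definability).** *In $M_I$, $E_i(x,y)$ holds if and only if there is a non-root $t\in I$ with label $i$ such that $x$ codes $b_{t^-}$ and $y$ codes $b_t$.*

*Proof.* The implication from right to left holds because $e_t$ is safe. Conversely, suppose that $x,y$ code $u,v$ and that $f=e(i,u,v)$ is safe. By Lemma 3 it suffices to show $f\in W_I$. All proper initial segments of $f$ lie in $L$, so this follows from the usual argument that Knaster forcing adds no new branches, which we recall.

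Work in $W_I$. Suppose $c\in A_I$ forces that $\dot f:\omega_1\to\omega$ is new but has no new proper initial segment. For each $\alpha<\omega_1$ choose $c_\alpha\le c$ deciding $\dot f|\alpha$. There is an uncountable $T\subseteq\omega_1$ such that the $c_\alpha$, $\alpha\in T$, are pairwise compatible. The values they decide cohere to a function $f':\omega_1\to\omega$. Since $c\Vdash\dot f\ne f'$, the ccc gives $\beta<\omega_1$ with $c\Vdash\dot f|\beta\ne f'|\beta$. This contradicts the choice of $c_\alpha$ for $\alpha\in T\setminus\beta$. ∎

**Lemma 5 (supports).** *Suppose $M_I\models\varphi(a)$, where $a$ is a real and $\varphi$ is a projective formula. There is a countable tree $C\subseteq I$ with the following property: if $J$ is a tree and some isomorphism $I\to J$ fixes $C$ pointwise, then $a\in M_J$ and $M_J\models\varphi(a)$.*

We call such a $C$ a *support* for $\varphi(a)$.

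*Proof.* In $W_I$, the real $a$ has a nice $A_I$-name, given by a sequence $\langle H_k:k<\omega\rangle$ of countable antichains. Conditions in $A_I$ are finite objects belonging to $L$. By Lemma 2, the sequence belongs to $L$ and its terms are countable there. Let $C\subseteq I$ be a countable tree containing every vertex it mentions. Then
$$k\in a\iff\text{there is }(p,c)\in G_C\text{ with }c\in H_k.$$
So $a$ has a $Q_C$-name $\dot a$.

Choose a condition in $G_I$ forcing $\varphi(\dot a)$ in $Q_I$, and enlarge $C$ so that this condition lies in $Q_C$. An isomorphism $I\to J$ fixing $C$ pointwise induces an isomorphism $Q_I\to Q_J$ that fixes both the condition and $\dot a$. So the same condition forces $\varphi(\dot a)$ in $Q_J$. It lies in $G_J$, and $G_J$ also interprets $\dot a$ as $a$. ∎

The rest of the proof uses Lemmas 4 and 5 and involves no further forcing.

## 4. Absoluteness at level $n$

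Define trees $U_n\subseteq V_n$ for $n\ge3$, up to isomorphism, with all labels $0$.

- $U_3$ is a single vertex. $V_3$ is obtained by giving it one child.
- $U_{n+1}$ is a root with $\aleph_1$ children, each the root of a copy of $V_n$. $V_{n+1}$ is obtained by adding one more child, which is the root of a copy of $U_n$.

Define lightface $\Sigma^1_n$ formulas $\theta_n$ by
$$\theta_3(x)\equiv\exists y\,E_0(x,y),\qquad\theta_{n+1}(x)\equiv\exists y\,\bigl(E_0(x,y)\wedge\neg\theta_n(y)\bigr).$$

The *cone* of $s$ in $I$ is the tree $\{t:s^\frown t\in I\}$. The functions $b_s$, $s\in I$, are distinct, and each has a code in $M_I$. So Lemma 4 and induction on $n$ give the following.

> $(*)$ Let $s\in I$ and let $x\in M_I$ code $b_s$. In $M_I$, $\theta_n(x)$ is true if the cone of $s$ in $I$ is a copy of $V_n$, and false if it is a copy of $U_n$.

Say that $I$ is an **$n$-enlargement** of $J$ at $s$ if $s\in J\subseteq I$, every vertex of $I\setminus J$ extends $s$, and the pair of cones of $s$ in $J$ and $I$ is isomorphic to the pair $U_n\subseteq V_n$. Every cone isomorphic to $U_n$ can be enlarged in this way, because each vertex of $\Omega$ has $\aleph_2$ children with label $0$.

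**Lemma 6.** *If $I$ is an $n$-enlargement of $J$, then every $\Sigma^1_n$ statement with real parameters that is true in $M_J$ is true in $M_I$.*

*Proof.* For $n=3$ this is (A). Assume the lemma for $n$, and let $I$ be an $(n+1)$-enlargement of $J$ at $s$. Thus $I$ adds one new child of $s$, whose cone is a copy of $U_n$. Let $K$ be an $n$-enlargement of $I$ at this child, so that $J\subseteq I\subseteq K$.

Suppose $M_J\models\psi(a,y)$, where $\psi$ is $\Pi^1_n$, and let $C\subseteq J$ be a support for this statement. In both $J$ and $K$, the vertex $s$ has $\aleph_1$ children, each with label $0$ and cone isomorphic to $V_n$. Only countably many of them lie in $C$. Matching up the others gives an isomorphism $J\to K$ that fixes $C$ pointwise. Hence $M_K\models\psi(a,y)$.

If the $\Sigma^1_n$ statement $\neg\psi(a,y)$ were true in $M_I$, it would be true in $M_K$ by the induction hypothesis. So $M_I\models\psi(a,y)$. Thus $\exists y\,\psi(a,y)$ passes from $M_J$ to $M_I$. ∎

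## 5. Proof of the theorem

A *fork of type* $(m;T_0,T_1)$ is a tree whose root has exactly two children, labelled $2m$ and $2m+1$, with cones isomorphic to $T_0$ and $T_1$ respectively.

Let $I$ be a tree in which every child of the root has label $0$ and has a fork as its cone. For each $n\ge3$ we use $\aleph_1$ forks of each of the following six types, and we use no others:
$$\begin{array}{lll}
(2n;\,U_n,V_n),&(2n;\,V_n,U_n),&(2n;\,V_n,V_n),\\[2pt]
(2n+1;\,V_n,U_n),&(2n+1;\,U_n,V_n),&(2n+1;\,U_n,U_n).
\end{array}$$
This tree has the following property.

> $(**)$ Let $C\subseteq I$ be a countable tree. If $J$ is obtained from $I$ by changing one fork disjoint from $C$ to another listed type, then some isomorphism $I\to J$ fixes $C$ pointwise.

Indeed, both trees have $\aleph_1$ forks of each listed type that are disjoint from $C$. Match these by type and fix everything else.

We show that $M_I$ satisfies the theorem. We have already seen that it is a cardinal-preserving extension of $L$ by a forcing of size $\aleph_1$.

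Fix $n\ge3$. Let $\Phi_m(z,y_0,y_1)$ be the $\Pi^1_2$ formula $E_{2m}(z,y_0)\wedge E_{2m+1}(z,y_1)$. For $j=0,1$ define
$$\begin{aligned}
X_j&=\{(z,y_0,y_1):\Phi_{2n}(z,y_0,y_1)\wedge\neg\theta_n(y_j)\},\\
Y_j&=\{(z,y_0,y_1):\Phi_{2n+1}(z,y_0,y_1)\wedge\theta_n(y_j)\}.
\end{aligned}$$
The sets $X_j$ are lightface $\Pi^1_n$, and the sets $Y_j$ are lightface $\Sigma^1_n$. When we pass between models below, projective sets stand for their defining formulas.

**Disjointness.** Let $m\in\{2n,2n+1\}$. By Lemma 4, a triple satisfying $\Phi_m$ in $M_I$ codes the functions at the root and the two children of a fork of some type $(m;T_0,T_1)$. There is no fork of type $(2n;U_n,U_n)$, so $X_0\cap X_1=\emptyset$ by $(*)$. There is no fork of type $(2n+1;V_n,V_n)$, so $Y_0\cap Y_1=\emptyset$.

**Proof of (1).** Suppose that $B_0,B_1$ are $\Sigma^1_n$ in a real $a\in M_I$, and that
$$M_I\models X_0\subseteq B_0\ \wedge\ X_1\subseteq B_1.$$
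Let $C$ be a support for this statement about $a$. Choose a fork of type $(2n;V_n,V_n)$ disjoint from $C$. Let $s$ be its root and $s_0,s_1$ its children, in order of label. Put $w=(x_s,x_{s_0},x_{s_1})$.

Fix $j\in\{0,1\}$. Form $J\subseteq I$ by shrinking the cone of $s_j$ from $V_n$ to $U_n$, so that $I$ is an $n$-enlargement of $J$. By $(**)$ and the choice of $C$, we have $a\in M_J$ and $M_J\models X_j\subseteq B_j$. Also $w\in M_J$, and $M_J\models w\in X_j$ by Lemma 4 and $(*)$. Hence $M_J\models w\in B_j$. By Lemma 6, $M_I\models w\in B_j$.

This holds for both $j$, so $B_0\cap B_1\ne\emptyset$ in $M_I$.

**Proof of (2).** Suppose that $B_0,B_1$ are $\Pi^1_n$ in a real $a\in M_I$, and that
$$M_I\models Y_0\subseteq B_0\ \wedge\ Y_1\subseteq B_1.$$
Let $C$ be a support for this statement. Choose a fork of type $(2n+1;U_n,U_n)$ disjoint from $C$, and define $s,s_0,s_1,w$ from it as before.

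Fix $j\in\{0,1\}$, and let $J\supseteq I$ be an $n$-enlargement of $I$ at $s_j$. By $(**)$ and the choice of $C$, we have $M_J\models Y_j\subseteq B_j$. By Lemma 4 and $(*)$, $M_J\models w\in Y_j$. Hence $M_J\models w\in B_j$. This is a $\Pi^1_n$ statement with parameters in $M_I$, so by Lemma 6 it is true in $M_I$.

Again this holds for both $j$, so $B_0\cap B_1\ne\emptyset$ in $M_I$. ∎
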